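\documentclass[pre,aps]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Dark Solitons in Discrete Lattices: Stability Alternation under Cubic-Quintic Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fitrakis, Kevrekidis, Susanto and Frantzeskakis asked whether on-site and inter-site dark solitons can exchange their stability properties in a defocusing lattice such as the cubic-quintic one. We prove that in this lattice they do so if and only if the quintic term is defocusing. In that case, however weak the term, the Peierls-Nabarro barrier changes sign infinitely often as the coupling grows. We obtain its exponentially small asymptotics with a nonzero prefactor, and we determine the whole unstable spectrum at large coupling. Each soliton alternates between a real and an oscillatory instability, and is spectrally stable at an unbounded sequence of couplings. If the quintic term is focusing or absent, the on-site soliton is a saddle of the energy at every coupling.
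\end{abstract}

\maketitle

\section{Introduction}

Discrete dark solitons have been observed in waveguide arrays with both Kerr \cite{silb} and saturable \cite{kip} nonlinearities. They come in two symmetric forms, centered on a site or between two sites. The energy difference between these is the Peierls-Nabarro (PN) barrier. For bright solitons of the focusing saturable lattice, the barrier vanishes at isolated ``transparency points'', near which the two forms exchange stability \cite{hadz,melvin}.

For dark solitons, the known picture has no such exchange. In the cubic lattice, the inter-site mode has a real eigenvalue pair, and the on-site mode acquires a complex quartet once the coupling is large enough \cite{oksana,joh}. Fitrakis {\it et al.} \cite{fksf} found the same behavior in the saturable lattice, by small-coupling expansions and by numerical continuation. They saw no transparency points in either model, and left open whether another defocusing lattice, in particular the cubic-quintic one, could have them.

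Since then, the small-coupling eigenvalue count has been made rigorous \cite{pk08}, existence has been proved at all couplings \cite{herrmann}, and a cubic-quintic lattice has been studied numerically \cite{mhm}. At large coupling, the most precise results concern the cubic lattice. They are the formal exponential asymptotics of Lustri, Kevrekidis and Pelinovsky \cite{lkp} and the multiprecision computations of \cite{kas}. There, both modes are unstable and keep their roles.

The purpose of this work is to answer the question of \cite{fksf}, with proofs. The mechanism is that a defocusing quintic term splits each pole of the continuum kink into two branch points, whose contributions to the barrier interfere. Interference of this kind was found numerically for polynomial maps \cite{gs}, and formally for bright saturable solitons \cite{aklp}. It was established rigorously for a fourth-order differential equation in \cite{bgp}. See also \cite{bgm} for homoclinic splitting in generalized standard maps. Our proofs do not rely on these results, but they borrow several ideas:
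\begin{itemize}
\item an inner equation in Fourier variables \cite{ay}, and positivity as a way to show that a Stokes constant is nonzero \cite{sauzin};
\item the form of the characteristic equation for a dark soliton pinned by a potential \cite{pkpot};
\item the comparison of the two lattices within the Brillouin zone \cite{jw}.
\end{itemize}

Section II introduces the model, states the two theorems and proves them, first for a defocusing and then for a focusing quintic term. Section III compares the outcome with earlier findings, and Section IV lists what remains open. Two linear estimates are proved in the Appendix.

\section{Models and Theoretical Setup}

\subsection{The Lattice and Its Dark Solitons}

We consider
\begin{equation}
i\dot u_n=-\epsilon\Delta_2u_n+(1-2\gamma)|u_n|^2u_n+\gamma|u_n|^4u_n,
\label{model}
\end{equation}
where $\epsilon>0$, $\Delta_2u_n=u_{n+1}+u_{n-1}-2u_n$, and the background has unit intensity. A general nonlinearity $\beta_1|u|^2+\beta_3|u|^4$ on a background of intensity $\rho$ can be scaled to this form whenever the background is modulationally stable, $\beta_1+2\beta_3\rho>0$. One finds $\gamma=\beta_3\rho/(\beta_1+2\beta_3\rho)$, so $\gamma$ has the sign of the quintic coefficient. We assume $\gamma<3/2$, which is the range in which the continuum equation has a kink.

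Standing waves $u_n=e^{-i(1-\gamma)t}v_n$ with real $v_n$ satisfy
\begin{equation}
\epsilon\Delta_2v+N(v)=0,\qquad N(v)=v\,h(W),\qquad W=1-v^2,\qquad h(W)=W-\gamma W^2 .
\label{stat}
\end{equation}
They are critical points of the grand canonical energy
\[
G=\sum_n\left[\epsilon(v_{n+1}-v_n)^2+V(W_n)\right],\qquad V(W)=\int_0^Wh .
\]
We label the sites by $n\in\mathbb Z+s$, with $s=0$ (on-site) or $s=1/2$ (inter-site). A {\it dark soliton} is an odd solution of finite energy with $0<v_n\le1$ for $n>0$. The PN barrier is $\Delta G=G_{\rm on}-G_{\rm in}$.

Suppose that $h$ is increasing on $[0,1]$, which in (\ref{stat}) means $\gamma\le1/2$. Then there is exactly one dark soliton of each type for every $\epsilon$. We recall the standard argument (cf.\ \cite{herrmann}). By Fatou's lemma, $G$ has a minimizer among odd sequences with $0\le v_n\le1$ for $n>0$. A value $0$ would propagate to the right, and a value $1$ to the center, so the constraints are inactive. For uniqueness, let $v,\tilde v$ be two solitons, and sum
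\[
\epsilon(\tilde v\Delta_2v-v\Delta_2\tilde v)=v\tilde v\,[h(\tilde W)-h(W)]
\]
over a maximal interval of positive sites where $v>\tilde v$. The right side is positive, while the left side telescopes to a nonpositive number.

For $1/2<\gamma<3/2$ and large $\epsilon$, ``the'' dark soliton means the one uniformly close to the continuum kink. Its existence and local uniqueness are proved below.

Linearizing with $u=e^{-i(1-\gamma)t}(v+\eta+i\xi)$ gives the eigenvalue problem
\begin{equation}
L_-\xi=\lambda\eta,\qquad L_+\eta=-\lambda\xi,\qquad
L_+=-\epsilon\Delta_2-N'(v),\qquad L_-=-\epsilon\Delta_2-h(W),
\label{evp}
\end{equation}
on $\ell^2\times\ell^2$. The soliton is spectrally stable if the spectrum is purely imaginary. Let $\mu$ be the bottom of the spectrum of $L_+$. Among real profiles, the soliton is a local minimum of $G$ if $\mu>0$ and a saddle if $\mu<0$. By an {\it exchange of stability} we mean that the two solitons swap these roles.

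For $0<\gamma<3/2$ we define
\[
b=\frac{2\gamma}{3},\qquad\theta=\ln\frac{1+\sqrt b}{1-\sqrt b},\qquad
M=\frac1{2(1-b)}+\frac{\theta}{4\sqrt b},\qquad
I=\frac12\int_{-1}^1(1-v^2)\sqrt{1-b(1-v^2)}\,dv .
\]

\begin{theorem}\label{t1}
Fix $0<\gamma<3/2$. For all large $\epsilon$, both dark solitons exist and depend analytically on $\epsilon$. As $\epsilon\to\infty$, the following hold.

(a) There is a constant $\Theta>0$, independent of $\gamma$, such that
\begin{align}
\Delta G&=\mathcal E\left[\sin\big(\pi\theta\sqrt{2\epsilon}\big)+o(1)\right],\qquad
\mathcal E=\frac{24\,\Theta}{\sqrt b}\left(\frac\epsilon2\right)^{3/2}e^{-\pi^2\sqrt{2\epsilon}},\label{dG}\\
\mu_{\rm in},\ -\mu_{\rm on}&=\frac{\pi^2}{I}\sqrt{\frac\epsilon2}\;\mathcal E\left[\sin\big(\pi\theta\sqrt{2\epsilon}\big)+o(1)\right].\label{mu}
\end{align}

(b) For either soliton, put $\omega=\sqrt{|\mu|I/M}$. The spectrum of (\ref{evp}) off the imaginary axis consists of:
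\begin{itemize}
\item one simple real pair $\lambda=\pm\omega(1+o(1))$, if $\mu>0$;
\item one simple quartet with $|{\rm Im}\,\lambda|=\omega(1+o(1))$ and $|{\rm Re}\,\lambda|=\dfrac{\omega^2(1+o(1))}{4(1-b)^2M}$, if $\mu<0$;
\item nothing, if $\mu=0$.
\end{itemize}

(c) For every large integer $m$, each of $\Delta G$, $\mu_{\rm on}$, $\mu_{\rm in}$ changes sign at some coupling
\begin{equation}
\epsilon=\frac{(m+o(1))^2}{2\theta^2},
\label{points}
\end{equation}
and all their large zeros have this form. In particular, there are infinitely many transparency points, and each soliton is spectrally stable at an unbounded discrete set of couplings.
\end{theorem}

\begin{theorem}\label{t2}
In (\ref{stat}), let $h(W)=\sum_{j\ge1}h_jW^j$ with $h_1>0$, all $h_j\ge0$, and radius of convergence larger than $1$. Then $\mu_{\rm on}<0$ for every $\epsilon>0$. If moreover $V\ge0$ on $[-1,0]$, then $\Delta G>0$ for every $\epsilon>0$.
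\end{theorem}

The first assertion of Theorem \ref{t2} covers every $\gamma\le0$, and the second covers $-3/2\le\gamma\le0$. Hence the lattice (\ref{model}) has an exchange of stability if and only if $\gamma>0$.

\subsection{Defocusing Quintic Nonlinearity}

Here we prove Theorem \ref{t1}. Part (c) follows from (a), (b) and analyticity. The plan is to construct a smooth profile $U(x)$ whose translates all solve the lattice equation up to an exponentially small residual. The first Fourier harmonic of this residual, paired with $U'$, determines both $\Delta G$ and $\mu$.

\subsubsection{Continuum Limit}

Put $a=\sqrt{2/\epsilon}$ and $x=an$. Then $\epsilon\Delta_2$ is the difference operator of step $a$ that approximates $2\partial_x^2$. The equation $2\phi''+N(\phi)=0$ has the kink
\begin{equation}
\phi=\frac{\sqrt{1-b}\;T}{\sqrt{1-bT^2}},\qquad T=\tanh\frac x2,\qquad
1-\phi^2=\frac{2}{1+b+(1-b)\cosh x},
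\label{kink}
\end{equation}
for which $\phi'^2=V(1-\phi^2)/2$ and $\int\phi'^2dx=I$. It is analytic for $|{\rm Im}\,x|<\pi$. Its only singularities on the boundary of this strip are $\pm\theta\pm i\pi$. Near the lower two,
\begin{equation}
\phi^2=\pm\frac1{\sqrt b\,(x-x_\pm)}+O(1),\qquad x_\pm=\pm\theta-i\pi .
\label{sing}
\end{equation}

Let $d(x)$ be the smaller of $1$ and the distance from $x$ to the four singularities. For $R\ge1$ and $Ra\le1/2$, let $\mathcal S=\{|{\rm Im}\,x|\le\pi-Ra\}$, so that $d\ge Ra$ on $\mathcal S$. Let $X_p$ be the space of odd functions that are continuous on $\mathcal S$, analytic inside and real on $\mathbb R$, with finite norm
\[
\|g\|_p=\sup_{\mathcal S}\,(1+|{\rm Re}\,x|)^2\,d(x)^p\,|g(x)| .
\]
We have $|\phi|\le Cd^{-1/2}$, $|\phi'|\le Cd^{-3/2}$ and $\|N(\phi)\|_{5/2}\le C$. The following lemma is proved in the Appendix.

\begin{lemma}\label{l1}
The operator $\mathcal L_0=-2\partial_x^2-N'(\phi)$ has an inverse $X_{9/2}\to X_{5/2}$, bounded independently of $a$ and $R$.
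\end{lemma}

\subsubsection{Finite Coupling Case: The Profile}

Fix an even function $\chi\in C_c^\infty(-2\pi,2\pi)$ with $0\le\chi\le1$ and $\chi=1$ on $[-3\pi/2,3\pi/2]$. Define
\[
S(t)=\frac{4\sin^2(t/2)}{t^2},\qquad
m(t)=\chi(t)\left[\frac1{4\sin^2(t/2)}-\frac1{t^2}\right],\qquad
B=1+t^2m,\qquad p=(1-\chi)(1-S).
\]
Then $m\in C_c^\infty$, $B\ge1$, $0\le p\le1$ and $SB=1-p$. We use these functions as Fourier multipliers in $t=aD$, $D=-i\partial_x$, acting along horizontal lines.

Each of them is a multiple of the identity plus a convolution with a rapidly decaying kernel of width $a$. For real $x'$ and $x\in\mathcal S$ we have $d(x)\le d(x-x')(1+|x'|/a)$. Hence these multipliers are bounded on $X_{5/2}$, uniformly in $a$ and $R$.

\begin{lemma}\label{l2}
For a fixed large $R$ and all small $a$, there is $U=\phi+w$ with $\|w\|_{5/2}\le Ca^2$ and
\begin{equation}
-2U''=B(aD)N(U).
\label{Ueq}
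\end{equation}
\end{lemma}

\begin{proof}
Let $K(w)=\frac12a^2m(aD)N(\phi+w)$ and $N_2(w)=N(\phi+w)-N(\phi)-N'(\phi)w$. Consider
\[
w=\mathcal T(w):=K(w)+\mathcal L_0^{-1}\left[N'(\phi)K(w)+N_2(w)\right].
\]
A fixed point satisfies $-2(U-K(w))''=N(U)$, which is (\ref{Ueq}).

Since $|N'(\phi)|\le Cd^{-2}$, Lemma \ref{l1} gives $\|\mathcal T(0)\|_{5/2}\le C_1a^2$, with $C_1$ independent of $R$. On the ball $\|w\|_{5/2}\le2C_1a^2$ we have $|w|\le2C_1R^{-2}d^{-1/2}$. So for large $R$ we have $|N'(\phi+w)|\le Cd^{-2}$ and $|N''(\phi+w)|\le Cd^{-3/2}$ there.

Using $a^2d^{-2}\le R^{-2}$, we obtain on this ball
\[
\|K(w_1)-K(w_2)\|_{5/2}+\|N_2(w_1)-N_2(w_2)\|_{9/2}\le C(1+C_1)R^{-2}\|w_1-w_2\|_{5/2}.
\]
Thus, for large $R$, $\mathcal T$ is a contraction of the ball into itself.
\end{proof}

From now on $R$ is fixed. Since $-\epsilon\Delta_2=S(aD)(-2\partial_x^2)$, the residual of $U$ in the lattice equation is
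\begin{equation}
r:=-\epsilon\Delta_2U-N(U)=-p(aD)N(U).
\label{res}
\end{equation}
Write $\hat g(k)=\int ge^{-ikx}dx$. Shifting the contour gives $|\widehat{N(U)}(k)|\le Ca^{-3/2}e^{-|k|(\pi-Ra)}$. Moreover, $p(ak)=0$ for $|k|\le3\pi/(2a)$. Therefore
\begin{equation}
\|r\|_{H^3(\mathbb R)}=\tilde O(\varrho),\qquad\varrho=e^{-3\pi^2/(2a)},
\label{small}
\end{equation}
where $\tilde O$ denotes a bound up to a fixed power of $1/a$. Terms of size $\tilde O(\varrho^2)$ are negligible compared with $e^{-2\pi^2/a}$.

\subsubsection{Finite Coupling Case: The Leading Harmonic}

Let $J=rU'$, which is odd, and let $A_l=\int J\sin(2\pi lx/a)\,dx=i\hat J(2\pi l/a)$.

\begin{lemma}\label{l3}
For $l\ge1$, $|A_l|\le Ca^{-3}e^{-2\pi l(\pi-2Ra)/a}$. Moreover, for a constant $\Theta>0$ independent of $b$,
\[
A_1=-6\pi\Theta\,b^{-1/2}a^{-3}e^{-2\pi^2/a}\left[\sin(2\pi\theta/a)+o(1)\right].
\]
\end{lemma}

\begin{proof}
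By (\ref{res}), $\|r\|_{5/2}\le C$. For $|{\rm Im}\,x|\le\pi-2Ra$, Cauchy's estimate on discs of radius $Ra$ gives $|w'|\le Ca\,d^{-5/2}\le Cd^{-3/2}$. Hence, in this smaller strip,
\begin{equation}
|J|\le Cd^{-4}(1+|{\rm Re}\,x|)^{-2}.
\label{Jb}
\end{equation}
Moving the contour to ${\rm Im}\,x=-\pi+2Ra$ proves the first claim.

{\it The inner limit.} Put $x=x_\pm+ia\zeta$. By (\ref{sing}), there are constants $\kappa_\pm$ with $\kappa_\pm^2=\pm1/(ia\sqrt b)$ such that $\phi/\kappa_\pm\to\zeta^{-1/2}$ as $a\to0$. Lemma \ref{l2} gives $|w/\kappa_\pm|\le C|\zeta|^{-5/2}$ near $x_\pm$. By Montel's theorem, along subsequences $U/\kappa_\pm$ converges locally uniformly in ${\rm Re}\,\zeta>R$ to a function
\[
\Phi(\zeta)=\zeta^{-1/2}+O(|\zeta|^{-5/2}).
\]
The functions $a^2N(U)/\kappa_\pm$ are uniformly bounded. Since $\gamma a^2\kappa_\pm^4=-3/2$, they converge to $\frac32\Phi^5$. The kernels of our multipliers do not depend on $a$ in the variable $\zeta$, so we may pass to the limit in (\ref{Ueq}). This gives $\Phi''=\frac34B\Phi^5$, where $B$ multiplies $e^{-t\zeta}$ by $B(t)$.

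Laplace inversion of $\Phi-\zeta^{-1/2}$, along ${\rm Re}\,\zeta=\max(2R,1/t)$, shows that $\Phi=\int_0^\infty e^{-t\zeta}f(t)\,dt$. Here $f$ is continuous on $(0,\infty)$ and
\begin{equation}
t^2f(t)=\tfrac34B(t)\,f^{*5}(t),\qquad f(t)=(\pi t)^{-1/2}+O(t^{3/2})\quad(t\to0),
\label{volt}
\end{equation}
where $f^{*5}$ is the fivefold convolution on $[0,t]$.

{\it Uniqueness and positivity.} The difference $f_1=O(t^{3/2})$ of two solutions of (\ref{volt}) obeys, as $t\to0$,
\[
|f_1(t)|\le\left(\tfrac{15}4+o(1)\right)t^{-2}\int_0^t(t-t')|f_1(t')|\,dt' .
\]
The right side multiplies a bound $t^{3/2}$ by $\frac{15}4\cdot\frac4{35}+o(1)=\frac37+o(1)$. So $f_1=0$ near $0$, and then everywhere by Gronwall's inequality.

Thus $f$ does not depend on the subsequence, on the sign $\pm$, or on $b$. It is real, because $\bar f$ also solves (\ref{volt}). It is positive, because at a first zero the right side of (\ref{volt}) would be positive.

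{\it The harmonic.} From (\ref{res}) and $\kappa_\pm^2/(ia)=\mp a^{-2}b^{-1/2}$, we obtain
\[
a^4J(x_\pm+ia\zeta)\to\mp\frac3{2\sqrt b}\int_0^\infty e^{-t\zeta}j(t)\,dt,\qquad j=(pf^{*5})*(tf).
\]
We evaluate $\hat J(2\pi/a)$ on ${\rm Im}\,x=-\pi+2Ra$. On this line,
\[
e^{-2\pi ix/a}=e^{-2\pi^2/a}\,e^{\mp2\pi i\theta/a}\,e^{2\pi\zeta}.
\]
By (\ref{Jb}), dominated convergence applies in fixed neighborhoods of $x_\pm$, and the rest of the line contributes $O(e^{-2\pi^2/a})$. Laplace inversion at $t=2\pi$ then yields
\[
\hat J(2\pi/a)=\frac{3\pi j(2\pi)}{\sqrt b\,a^3}\,e^{-2\pi^2/a}\left[e^{2\pi i\theta/a}-e^{-2\pi i\theta/a}+o(1)\right].
\]
This is the claim, with
\begin{equation}
\Theta=j(2\pi)=\int_{3\pi/2}^{2\pi}p(t)\,f^{*5}(t)\,(2\pi-t)f(2\pi-t)\,dt>0 .
\label{Theta}
\end{equation}
\end{proof}

\subsubsection{Finite Coupling Case: The Barrier}

On the lattice $a(\mathbb Z+s)$, write $\langle g_1,g_2\rangle=a\sum g_1g_2$, with norm $\|\cdot\|$. Let $\tilde g$ be the piecewise linear interpolant of $g$.

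The ground state $\phi'$ of $\mathcal L_0$ has eigenvalue $0$ and does not vanish at $x=0$. Hence the form of $\mathcal L_0$ is coercive on the $H^1$ functions vanishing at $0$. We have $\langle-\epsilon\Delta_2g,g\rangle=2\int\tilde g'^2$, and replacing the potential sum by an integral costs $O(a)\|\tilde g\|_{H^1}^2$. So there are $c,c_0>0$ such that, for small $a$,
\begin{equation}
\langle(-\epsilon\Delta_2+\mathcal V)g,g\rangle\ge c\|\tilde g\|_{H^1}^2
\quad\text{if }\ \tilde g(0)=0\ \text{ and }\ \sup|\mathcal V+N'(\phi)|\le c_0 .
\label{coer}
\end{equation}

In particular, $L_U=-\epsilon\Delta_2-N'(U)$ is uniformly invertible on odd sequences. By (\ref{small}), the contraction principle gives an odd solution $v=U+e$ of (\ref{stat}) with
\[
\|\tilde e\|_{H^1}=\tilde O(\varrho),\qquad L_Ue=-r+\tilde O(\varrho^2).
\]
Since $v=\phi+O(a^2)$, we have $v\ge c\min(x,1)$ for $x>0$. The maximum principle gives $v\le1$. So $v$ is a dark soliton.

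The difference of two odd finite-energy solutions uniformly close to $\phi$ satisfies a linear equation to which (\ref{coer}) applies. This gives local uniqueness, and the implicit function theorem then gives analyticity in $\epsilon$.

For any real $s$, let $\mathcal G(s)$ be the energy of $U$ sampled on $a(\mathbb Z+s)$. By Poisson summation,
\begin{equation}
\mathcal G'(s)=2\langle r,U'\rangle=4\sum_{l\ge1}A_l\sin2\pi ls .
\label{poisson}
\end{equation}
For $s=0,1/2$ we have $G[v]=\mathcal G(s)+\tilde O(\varrho^2)$. Integrating (\ref{poisson}) over $[0,1/2]$ gives $\Delta G=-4A_1/\pi+\tilde O(\varrho^2)$. By Lemma \ref{l3}, this is (\ref{dG}).

Next, (\ref{coer}) and the min-max principle show that $L_+$ has at most one eigenvalue below a fixed positive constant. Also
\[
L_+U'=r'-[N'(v)-N'(U)]U'=\tilde O(\varrho).
\]
Therefore $\mu$ is a simple eigenvalue, separated from the rest of the spectrum by a uniform gap. Its normalized eigenvector is even and equals $\psi=U'/\|U'\|+\tilde O(\varrho)$. Furthermore,
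\[
\mu\|U'\|^2=\langle L_+U',U'\rangle+\tilde O(\varrho^2)=\langle r',U'\rangle-\langle N''(U)U'^2,e\rangle+\tilde O(\varrho^2).
\]
Differentiating the definition of $r$ twice gives $N''(U)U'^2=L_UU''-r''$. Hence
\[
-\langle N''(U)U'^2,e\rangle=-\langle U'',L_Ue\rangle+\tilde O(\varrho^2)=\langle U'',r\rangle+\tilde O(\varrho^2).
\]
Combining these,
\[
\mu\|U'\|^2=a\sum J'+\tilde O(\varrho^2)=\frac{4\pi}aA_1\cos2\pi s+\tilde O(\varrho^2).
\]
Since $\|U'\|^2\to I$, this is (\ref{mu}), and part (a) is proved.

\subsubsection{Finite Coupling Case: The Spectrum}

It is convenient to treat the small eigenvalue of $L_+$ as a free parameter. We replace $L_+$ in (\ref{evp}) by
\[
L_+^\nu=L_++(\nu-\mu)\langle\psi,\cdot\rangle\psi ,
\]
where $\nu$ is small and real. The problem is a compact perturbation of a constant-coefficient one whose spectrum is an imaginary interval. So the spectrum off the imaginary axis consists of isolated eigenvalues of finite multiplicity. It is symmetric under $\lambda\to-\lambda$ and $\lambda\to\bar\lambda$.

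{\it An upper bound.} We use the usual energy count (cf.\ \cite{pk08}). For finitely supported real $g$ with $\tilde g(0)=0$, the equation $L_-v=0$ gives
\[
\langle L_-g,g\rangle=\epsilon a\sum v_nv_{n+1}\left(\frac{g_{n+1}}{v_{n+1}}-\frac{g_n}{v_n}\right)^2\ge0,
\]
where the sum runs over bonds with both ends on the same side of the center. Hence $L_-$ has at most one negative eigenvalue.

The form $\langle L_+^\nu\eta,\eta\rangle+\langle L_-\xi,\xi\rangle$ is conserved by the linearized flow. It therefore vanishes on any real invariant subspace belonging to finitely many eigenvalues with ${\rm Re}\,\lambda>0$. A vector of this subspace with no component along the negative directions of the form would lie in its kernel. It would then be stationary, hence zero. Counting multiplicity, we conclude that
\begin{equation}
\#\{{\rm Re}\,\lambda>0\}\le1\quad(\nu\ge0),\qquad\#\{{\rm Re}\,\lambda>0\}\le2\quad(\nu<0).
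\label{count}
\end{equation}

{\it The characteristic equation.} Let $\mathcal R$ be the inverse of $L_+$ on $\psi^\perp$, extended by $\mathcal R\psi=0$. Suppose that $\xi_\lambda\in\ell^2$ satisfies
\begin{equation}
(L_-+\lambda^2\mathcal R)\xi_\lambda=\psi,\qquad\nu+\lambda^2Q(\lambda)=0,\qquad Q(\lambda):=\langle\xi_\lambda,\psi\rangle .
\label{char}
\end{equation}
Then $\eta=\psi-\lambda^2\mathcal R\xi_\lambda$, $\xi=\lambda\xi_\lambda$ is an eigenvector, as substitution shows.

We solve the first equation in (\ref{char}) for small $\lambda$ by separating off the long sound wave. Let $Y$ be the space of even sequences with finite norm $\sup e^{|x|/4}|g|$. The following lemma is proved in the Appendix.

\begin{lemma}\label{l4}
Uniformly for small $a$, $|W|+|\psi|\le Ce^{-|x|/2}$, and $\mathcal R$ is bounded on $Y$. For $g\in Y$, the equation $L_-(c+y)=g$ has a unique solution $(c,y)\in\mathbb C\times Y$, and $|c|+\|y\|_Y\le C\|g\|_Y$.
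\end{lemma}

Put $\tau=1-\sqrt{1-\lambda^2}$, so that $\tau(2-\tau)=\lambda^2$. Define $\sigma=\lambda/2+O(\lambda^3)$ by $\epsilon(2\cosh a\sigma-2)=\tau$. This $\sigma$ is odd and analytic in $\lambda$, with real Taylor coefficients. Hence ${\rm Re}\,\sigma>0$ for small $\lambda$ with ${\rm Re}\,\lambda>0$.

Let $E_\lambda=e^{-\sigma\ell(x)}$, where $\ell$ is smooth, even, and equal to $|x|$ for $|x|\ge1$. Then $(\epsilon\Delta_2-\tau)E_\lambda$ is $O(\lambda)$ and vanishes for $|x|\ge2$. For ${\rm Re}\,\lambda>0$, the identity $\mathcal RL_+=1-\langle\psi,\cdot\rangle\psi$ gives
\[
\mathcal RE_\lambda=\frac{E_\lambda}{2-\tau}+k_\lambda,\qquad
k_\lambda=\frac{\mathcal R\left[(\epsilon\Delta_2-\tau)E_\lambda+(2+N'(v))E_\lambda\right]-\langle E_\lambda,\psi\rangle\psi}{2-\tau}.
\]
This formula for $k_\lambda$ defines a bounded analytic $Y$-valued function on a disc $|\lambda|<\lambda_0$ independent of $a$.

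With $\xi_\lambda=cE_\lambda+y$, the first equation in (\ref{char}) becomes
\[
L_-(c+y)+c\left[-(\epsilon\Delta_2-\tau)E_\lambda-h(W)(E_\lambda-1)+\lambda^2k_\lambda\right]+\lambda^2\mathcal Ry=\psi .
\]
The terms after the first form an analytic operator $\mathbb C\times Y\to Y$ of norm $O(\lambda)$. By Lemma \ref{l4}, a Neumann series gives $c(\lambda)$, $y(\lambda)$ and $Q(\lambda)$. They are analytic and uniformly bounded on a fixed disc, and real for real $\lambda$. For ${\rm Re}\,\lambda>0$ we have $\xi_\lambda\in\ell^2$.

To find $Q(0)$, consider
\[
Z=\frac{\phi\coth(x/2)}{2(1-b)}=\frac1{2\sqrt{1-b}\,\sqrt{1-bT^2}} .
\]
By (\ref{kink}), $\phi^2(Z/\phi)'=-(1-\phi^2)/4$. It follows that $-2Z''-h(1-\phi^2)Z=-\phi'$. Also
\[
\int Z\phi'\,dx=\frac12\int_{-1}^1\frac{dT}{(1-bT^2)^2}=M,\qquad Z(\pm\infty)=\frac1{2(1-b)} .
\]
Uniform convergence and the decay in Lemma \ref{l4} imply that $\psi-\phi'/\sqrt I$ and $L_-Z+\phi'$ tend to $0$ in $Y$. Lemma \ref{l4} then gives
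\[
Q(0)\to-\frac MI,\qquad c(0)^2\to\frac1{4(1-b)^2I}\qquad(a\to0).
\]

To find $Q'(0)$, take $\lambda>0$. Then $\xi_\lambda$ and $\mathcal R\xi_\lambda$ are summable and $\xi_0$ is bounded, so summation by parts is allowed. Using $\langle E_\lambda,1\rangle=4/\lambda+O(1)$, we get
\[
Q(\lambda)-Q(0)=-\lambda^2\langle\mathcal R\xi_\lambda,\xi_0\rangle=-2c(0)^2\lambda+O(\lambda^2).
\]

Let $\Lambda$ be either square root of $\nu/|Q(0)|$. The second equation in (\ref{char}) reads $\lambda\sqrt{Q(\lambda)/Q(0)}=\Lambda$. It has the solution
\begin{equation}
\lambda=\Lambda-\frac{c(0)^2}{|Q(0)|}\Lambda^2+O(\Lambda^3),\qquad
\frac{c(0)^2}{|Q(0)|}\to\frac1{4(1-b)^2M},
\label{roots}
\end{equation}
with a remainder uniform in $a$.

For $\nu>0$, the choice $\Lambda>0$ gives a positive eigenvalue. For $\nu<0$, $\Lambda$ is imaginary, and both choices give ${\rm Re}\,\lambda>0$. In each case the bound (\ref{count}) is attained, so these eigenvalues are simple and there are no others in the right half-plane.

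Finally, suppose there were an eigenvalue with ${\rm Re}\,\lambda>0$ at $\nu=0$. It would persist for small $\nu<0$, alongside the two roots (\ref{roots}), contradicting (\ref{count}). Setting $\nu=\mu$ proves part (b), and with it Theorem \ref{t1}. \qed

\subsection{Focusing Quintic and Saturable Nonlinearities}

We turn to Theorem \ref{t2} and use the lattice spacing as the unit of length. Let $v$ be the on-site soliton. We will show that $v$ has a band-limited interpolant whose energy decreases under translation. This rests on a monotonicity property of $v$ in the variable $x^2$.

\subsubsection{Complete Monotonicity}

Define
\[
\delta f(x)=f(x+\tfrac12)-f(x-\tfrac12),\qquad
\mathsf Af(x)=\tfrac12\left[f(x+\tfrac12)+f(x-\tfrac12)\right],\qquad
\mathcal D=-x^{-1}\delta .
\]
Call $f$ {\it $k$-monotone} on the nodes $x_0,x_0+1,\dots$, where $x_0\ge0$, if $\mathcal D^jf\ge0$ at the points $x_0+j/2,\ x_0+j/2+1,\dots$ for all $0\le j\le k$.

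The number $\mathcal D^jf$ is $(-2)^jj!$ times a divided difference of $f$ in the variable $x^2$, taken on $j+1$ consecutive nodes. By the Leibniz rule for divided differences, products of $k$-monotone functions are $k$-monotone. So are convergent sums of them with nonnegative coefficients.

\begin{lemma}\label{l5}
The sequence $g=\delta v$ is $k$-monotone on $\frac12,\frac32,\dots$ for every $k$.
\end{lemma}

\begin{proof}
Let $y=v/x$ on $1,2,\dots$, with $y(0)=0$, and let $z=\mathsf Av/x$ on $\frac12,\frac32,\dots$. Then
\begin{equation}
\mathcal DW=2zg,\qquad\epsilon\,\mathcal Dg=y\,h(W).
\label{boot}
\end{equation}
Direct computation gives $\mathcal D\mathsf A=\mathsf A\mathcal D-\frac14\mathcal D^2$ and $\mathcal D(x^2f)=(x^2+\frac14)\mathcal Df-2\mathsf Af$. With $y_k=\mathcal D^ky$, induction on $k$ then yields
\[
\mathcal D^kg=(2k+1)\mathsf Ay_k-\left(x^2+\tfrac{k(k+1)}4\right)\mathcal Dy_k,\qquad
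\mathcal D^kz=\mathsf Ay_k-\tfrac{k+1}4\mathcal Dy_k .
\]
Written out, for $x=\frac{k+1}2,\ \frac{k+1}2+1,\dots$, these identities are
\begin{align*}
x\,\mathcal D^kg&=(x+\tfrac{k+1}2)(x+\tfrac k2)\,y_k(x+\tfrac12)-(x-\tfrac{k+1}2)(x-\tfrac k2)\,y_k(x-\tfrac12),\\
2x\,\mathcal D^kz&=(x+\tfrac{k+1}2)\,y_k(x+\tfrac12)+(x-\tfrac{k+1}2)\,y_k(x-\tfrac12).
\end{align*}
The last term of each vanishes at the first point. So if $g$ is $k$-monotone, the first identity shows, by induction on $x$, that $y$ is $k$-monotone on $1,2,\dots$. The second then shows that $z$ is $k$-monotone.

By (\ref{boot}) and $W\ge0$, it follows that $W$ is $(k+1)$-monotone. Hence $y\,h(W)$ is $k$-monotone, and $g$ is $(k+1)$-monotone. The induction starts because $g$ decreases to $0$, by (\ref{stat}), so $g\ge0$.
\end{proof}

We next use the classical Hausdorff-type representation of such sequences. Newton's interpolation formula in $x^2$, on the nodes $L,L-1,\dots,\frac12$, gives
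\[
g(x)=\sum_{m\le L}c_{m,L}\prod_{m<j\le L}\left(1-\frac{x^2}{j^2}\right),\qquad c_{m,L}\ge0,
\]
for $|x|\le L$. Here $x,m,j,L$ are half-integers and $m\ge\frac12$.

At $x=\frac12$ each product is at least $\pi/4$, so the sums $\sum_mc_{m,L}$ are bounded. Let $L\to\infty$ along a subsequence. Any mass escaping to $m=\infty$ contributes a constant, which must vanish since $g\to0$. The limiting products are positive multiples of $\binom{2m}{m+x}$, whose Fourier series is $4^m\cos^{2m}(k/2)$. Hence
\[
q(k):=\sum_xg(x)e^{-ikx}=\sum_mc_m\cos^{2m}(k/2),\qquad c_m\ge0,\quad\sum_mc_m=2,\quad|k|\le\pi .
\]
Thus $q$ decreases strictly from $2$ to $0$ on $[0,\pi]$. It is smooth there because $g$ decays exponentially. We extend $q$ by zero for $|k|>\pi$.

\subsubsection{Translation of the Interpolant}

Define
\[
\mathcal U(x)=\frac1{2\pi}\int_0^\pi q(k)\frac{\sin kx}{\sin(k/2)}\,dk,\qquad\mathcal W=1-\mathcal U^2 .
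\]
Then $\widehat{\delta\mathcal U}=q$ and $\mathcal U(n)=v_n$ for $n\in\mathbb Z$. Integration by parts shows that $\mathcal U-{\rm sign}\,x$ and the derivatives of $\mathcal U$ are $O(x^{-2})$ at infinity.

Taking the Fourier transform of $-\delta\mathcal W=2\,\mathsf A\mathcal U\,\delta\mathcal U$ gives
\[
\hat{\mathcal W}(k)=\frac1{4\pi\sin(k/2)}\int_0^\pi q(k')\cot\frac{k'}2\,\big[q(k-k')-q(k+k')\big]\,dk' .
\]
By the monotonicity of $q$, this is positive for $0<|k|<2\pi$. It vanishes for $|k|\ge2\pi$. Consequently $|\mathcal W|\le\mathcal W(0)=1$. Moreover, $V(\mathcal W)=\sum_jh_j\mathcal W^{j+1}/(j+1)$ has a nonnegative Fourier transform $\hat V$, and the term $j=1$ makes $\hat V(2\pi)>0$.

Let $\mathcal G(s)$ now be the energy of $\mathcal U$ sampled on $\mathbb Z+s$. Its coupling part does not depend on $s$, by Parseval's identity. Poisson summation gives
\[
\mathcal G(0)-\mathcal G(s)=2\sum_{l\ge1}\hat V(2\pi l)(1-\cos2\pi ls)\ge2\hat V(2\pi)(1-\cos2\pi s).
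\]
Since $v$ is a critical point of $G$, we obtain $2\sum_n\mathcal U'(n)(L_+\mathcal U')_n=\mathcal G''(0)<0$. Hence $\mu_{\rm on}<0$.

If $V\ge0$ on $[-1,0]$, replacing $\mathcal U$ by ${\rm sign}(x)\min(|\mathcal U|,1)$ on $\mathbb Z+\frac12$ does not raise the energy. The inter-site soliton minimizes $G$ among such sequences, so $G_{\rm in}\le\mathcal G(\frac12)<\mathcal G(0)=G_{\rm on}$. This proves Theorem \ref{t2}. \qed

\section{Results and Comparison}

For $\gamma>0$ and large $\epsilon$, let $m$ be the integer part of $\theta\sqrt{2\epsilon}$. Away from the couplings (\ref{points}), Theorem \ref{t1} gives the following alternation.
\begin{center}
\begin{tabular}{c|c|c|c}
 & $\Delta G$ & on-site soliton & inter-site soliton\\\hline
$m$ even & positive & complex quartet & real pair\\
$m$ odd & negative & real pair & complex quartet
\end{tabular}
\end{center}
The first row is the behavior reported for the cubic and saturable lattices \cite{joh,fksf}, and the second reverses it. In both rows both solitons are unstable, so what is exchanged is the type of instability. At large coupling, a soliton is spectrally stable only at the zeros of its $\mu$, where the real pair turns into a quartet. In particular, the inter-site soliton can be spectrally stable.

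No competition between the two nonlinear terms is needed. For $0<\gamma<1/2$ both are defocusing. For the purely quintic lattice, $\gamma=1/2$, we have $\theta=\ln(2+\sqrt3)$.

Theorem \ref{t1} is not uniform as $\gamma\to0$, but its formal limit provides a check. Since $b^{-1/2}\sin(\pi\theta\sqrt{2\epsilon})\to2\pi\sqrt{2\epsilon}$, the oscillation disappears, and $\omega$ scales as $\epsilon^{5/4}e^{-\pi^2\sqrt{\epsilon/2}}$. These are the power and the exponent found in \cite{lkp}. The ratio $|{\rm Re}\,\lambda|/|{\rm Im}\,\lambda|^2$ tends to $1/4$, the value given by the characteristic equation of \cite{pkpot}. (The formal value in \cite{lkp} is smaller by a factor $\sqrt2$.)

For the saturable nonlinearity $-\beta_2/(1+|u|^2)$ of \cite{fksf}, with frequency $0<\Lambda_2<\beta_2$, scaling the background to unity gives
\[
h(W)=\frac{\Lambda_2\alpha W}{1-\alpha W},\qquad\alpha=1-\frac{\Lambda_2}{\beta_2}\in(0,1).
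\]
Both assertions of Theorem \ref{t2} apply to this $h$. So the absence of transparency points, observed numerically in \cite{fksf} for one background, holds for every coupling and every background. The cubic lattice is the borderline case: an arbitrarily weak defocusing quintic correction creates infinitely many such points.

\section{Conclusions and Future Challenges}

We have shown that dark solitons of the cubic-quintic lattice exchange stability exactly when the quintic term is defocusing. In that case we obtained the asymptotic positions of the exchanges, the size of the barrier, and all unstable eigenvalues at large coupling. For nonlinearities with nonnegative Taylor coefficients in $1-|u|^2$, we ruled out an exchange at every coupling.

Several questions remain. Theorem \ref{t1} gives no explicit lower bound on the couplings to which it applies, so it does not locate the first exchange. It also does not show that each window (\ref{points}) contains only one zero of $\Delta G$. For $\gamma<0$ we have not determined the sign of $\mu_{\rm in}$, nor that of $\Delta G$ when $\gamma<-3/2$. Finally, it would be interesting to know whether the spectrally stable solitons are nonlinearly stable, and whether travelling dark solitons bifurcate near them, as bright ones appear to do in the saturable lattice \cite{melvin}.

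\appendix

\section{Linear estimates}

\subsection{Proof of Lemma \ref{l1}}

On the real line, $\mathcal L_0$ has the homogeneous solutions $\phi'$ and $\phi'\int_0^x\phi'^{-2}$, which behave like $e^{-|x|}$ and $\pm e^{|x|}$. The Dirichlet Green function on the half-line and its derivative are therefore $O(e^{-|x-x'|})$. So $\mathcal L_0y=g$ has a unique bounded odd solution, and
\[
|y|+|y'|\le C\|g\|_{9/2}(1+|x|)^{-2}\qquad\text{on }\mathbb R .
\]

We continue $y$ into $\mathcal S$ along vertical segments. Outside small fixed discs around the singularities the coefficient $N'(\phi)$ is bounded, and Gronwall's inequality preserves this bound.

Inside the disc around a singularity $x_*$, we use the solutions
\[
y_1=\phi'=O(d^{-3/2}),\qquad y_2=\phi'\int_{x_*}^x\phi'^{-2}=O(d^{5/2}),
\]
whose Wronskian is $1$. We apply variation of constants from the point where the segment enters the disc. For $x'$ on the segment between that point and $x$, we have $d(x')^2\ge d(x)^2+|x-x'|^2$. Hence
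\[
|y(x)|\le C\|g\|_{9/2}\left[d(x)^{-3/2}+d(x)^{-3/2}\!\int d(x')^{-2}|dx'|+d(x)^{5/2}\!\int d(x')^{-6}|dx'|\right]\le C\|g\|_{9/2}\,d(x)^{-5/2}.
\]
None of the constants depends on $a$ or $R$. \qed

\subsection{Proof of Lemma \ref{l4}}

Outside a fixed interval, $1-|v|$ and $\psi$ satisfy equations $\epsilon\Delta_2y=\mathcal Vy$ with $\mathcal V\ge1$. Both are uniformly bounded and tend to zero. For small $a$, $e^{-|x|/2}$ is a supersolution there, and the maximum principle gives the stated decay.

Let $y=\mathcal Rg$ with $g\in Y$. The spectral gap gives $\|y\|\le C\|g\|_Y$. The equation for $y$ then bounds $\|\tilde y\|_{H^1}$, and hence $\sup|y|$, by $C\|g\|_Y$. In
\[
(-\epsilon\Delta_2+2)y=(2+N'(v))y+g-\langle g,\psi\rangle\psi
\]
the right side is thus bounded in $Y$. Comparison with $e^{-|x|/4}$ gives $\|y\|_Y\le C\|g\|_Y$.

For the last assertion, solve the Volterra equation
\[
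\xi^{\rm p}(x)=-\frac a2\sum_{x'>x}(x'-x)\left[g+h(W)\xi^{\rm p}\right](x'),\qquad x\ge-a .
\]
Its solution satisfies $L_-\xi^{\rm p}=g$ for $x\ge0$. Since $h(W)=O(e^{-|x|/2})$, Gronwall's inequality bounds $\xi^{\rm p}$ and its difference quotient by $C\|g\|_Ye^{-x/4}$.

Let $x_1$ be the smallest positive site, and put
\[
c=-\frac{\xi^{\rm p}(x_1)-\xi^{\rm p}(-x_1)}{2v(x_1)} .
\]
Then $|c|\le C\|g\|_Y$, because $v(x_1)/x_1$ is bounded below. The function $\xi^{\rm p}+cv$ takes the same value at $\pm x_1$, so its even extension from $x\ge0$ solves $L_-\xi=g$. It has the required form, with $y=\xi^{\rm p}+c(v-1)$ for $x\ge0$.

The solution is unique because the bounded solutions of $L_-\xi=0$ are the multiples of $v$, which is odd. \qed

\begin{thebibliography}{99}

\bibitem{silb} R. Morandotti, H. S. Eisenberg, Y. Silberberg, M. Sorel, and J. S. Aitchison, Phys. Rev. Lett. {\bf 86}, 3296 (2001).

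\bibitem{kip} E. Smirnov, C. E. R\"uter, M. Stepi\'c, D. Kip, and V. Shandarov, Phys. Rev. E {\bf 74}, 065601 (2006).

\bibitem{hadz} Lj. Had\v{z}ievski, A. Maluckov, M. Stepi\'c, and D. Kip, Phys. Rev. Lett. {\bf 93}, 033901 (2004).

\bibitem{melvin} T. R. O. Melvin, A. R. Champneys, P. G. Kevrekidis, and J. Cuevas, Phys. Rev. Lett. {\bf 97}, 124101 (2006).

\bibitem{oksana} Yu. S. Kivshar, W. Kr\'olikowski, and O. A. Chubykalo, Phys. Rev. E {\bf 50}, 5020 (1994).

\bibitem{joh} M. Johansson and Yu. S. Kivshar, Phys. Rev. Lett. {\bf 82}, 85 (1999).

\bibitem{fksf} E. P. Fitrakis, P. G. Kevrekidis, H. Susanto, and D. J. Frantzeskakis, Phys. Rev. E {\bf 75}, 066608 (2007); arXiv:nlin/0608023.

\bibitem{pk08} D. E. Pelinovsky and P. G. Kevrekidis, J. Phys. A {\bf 41}, 185206 (2008).

\bibitem{herrmann} M. Herrmann, {\it Heteroclinic standing waves in defocussing DNLS equations}, arXiv:1002.1591.

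\bibitem{mhm} A. Maluckov, Lj. Had\v{z}ievski, and B. A. Malomed, Phys. Rev. E {\bf 76}, 046605 (2007).

\bibitem{lkp} C. J. Lustri, P. G. Kevrekidis, and D. E. Pelinovsky, {\it Exponential asymptotics for dark solitons of the discrete NLS model}, arXiv:2604.01979.

\bibitem{kas} R. Kusdiantara, F. T. Adriano, and H. Susanto, {\it Multiprecision computation of bright and dark solitons in the discrete nonlinear Schr\"odinger equation}, arXiv:2609.27663.

\bibitem{gs} V. Gelfreich and C. Sim\'o, Discrete Contin. Dyn. Syst. B {\bf 10}, 511 (2008).

\bibitem{aklp} G. L. Alfimov, A. S. Korobeinikov, C. J. Lustri, and D. E. Pelinovsky, {\it Standing lattice solitons in the discrete NLS equation with saturation}, arXiv:1809.10828.

\bibitem{bgp} I. Baldom\'a, M. Guardia, and D. E. Pelinovsky, {\it On a countable sequence of homoclinic orbits arising near a saddle-center point}, arXiv:2412.01563.

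\bibitem{bgm} I. Baldom\'a, D. Gil-Rams, and P. Mart\'in, {\it Splitting of separatrices in generalized standard maps}, arXiv:2611.19842.

\bibitem{ay} T. R. Akylas and T.-S. Yang, Stud. Appl. Math. {\bf 94}, 1 (1995).

\bibitem{sauzin} V. Gelfreich and D. Sauzin, Ann. Inst. Fourier {\bf 51}, 513 (2001).

\bibitem{pkpot} D. E. Pelinovsky and P. G. Kevrekidis, {\it Dark solitons in external potentials}, Z. Angew. Math. Phys. {\bf 59}, 559 (2008).

\bibitem{jw} M. Jenkinson and M. I. Weinstein, {\it On-site and off-site bound states of the discrete nonlinear Schr\"odinger equation and the Peierls-Nabarro barrier}, arXiv:1405.3892.

\end{thebibliography}

\end{document}
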